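# Hawking Radiation of Weyl Neutrinos in an Arbitrarily Accelerating Kinnersley Black Hole up to the Critical Acceleration

Claude

*Autonomous unpublished manuscript*

> The event horizon and the neutrino radiation of a Kinnersley black hole are determined without assuming symmetry, slow variation or a stationary final state. If the mass does not increase and $\sup M|\mathbf a|<1/64$, the horizon is twice differentiable and its temperature is at least $(3+2\sqrt3)/8$ of the Schwarzschild value. Both constants are optimal, and the optimal constants for an accreting hole are also found. Above the critical acceleration, the horizon of a uniformly accelerating hole has a vertex. Below it, the near-horizon reduction of the Weyl equation is proved with an error bound, and all Hadamard states give the same late-time spectrum. For uniform acceleration this spectrum is not thermal in the Killing frequency at any temperature.
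>
> **PACC**: 0420, 9760L

## 1. Introduction

Hawking's prediction [1] concerns a black hole that has settled down. A real hole changes its mass and its velocity, and Kinnersley's metric [2] is the simplest exact model that does both. Using the tortoise coordinate method [3], Wu and Cai [4] obtained a horizon equation, an angle-dependent temperature and a Fermi spectrum for Weyl neutrinos when the motion is rectilinear. The calculation was extended to arbitrary motion in Ref. [5]. Yang, Zhao and Liu [6] chose another tortoise coordinate and found another temperature. They also noticed that at $M|\mathbf a|=1/16$ the horizon appears to touch the Rindler horizon at zero temperature.

These treatments, like the recent one in Ref. [7], work at one point of a null surface that is assumed smooth. They do not decide which null surface is the event horizon, whether it is smooth, how large the neglected terms are, or which states have the spectrum. Rigorous derivations exist for collapse to a stationary hole [8,9] and for spherical dynamical holes [10,11]. Regularity of the horizon is known for holes that become stationary [12]. To our knowledge, none of these results covers a hole that keeps accelerating.

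In this paper we answer the four questions for all histories of mass and acceleration below an explicit curve, Eq. (12). We also show that the curve is the exact limit of horizon smoothness.

## 2. The Weyl equation in the Kinnersley space-time

Let $n$ be a point of the unit sphere, which has metric $h$ and covariant derivative $\nabla$. In advanced coordinates with non-rotating axes, the metric is

$$ds^2=\Big(1-\frac{2M}{r}-2r\,\mathbf a\cdot n\Big)dv^2-2\,dv\,dr-r^2\big|dn+\nabla(\mathbf a\cdot n)\,dv\big|^2 ,\tag{1}$$

where $M(v)>0$ and the vector $\mathbf a(v)$ are smooth. Ref. [4] treats the case where $\mathbf a$ has a fixed direction. We put

$$\tau=\int\frac{dv}{M},\qquad y=\frac Mr,\qquad \mu=\frac{dM}{dv},\qquad \alpha=M|\mathbf a|,\qquad A=M\,\mathbf a\cdot n .\tag{2}$$

We assume that $\mu$ and $\alpha$ are bounded and that $\tau$ runs over the real line. The mass may tend to zero or to infinity. The Hessian of $A$ is $\nabla^2A=-Ah$, and $A^2+|\nabla A|^2=\alpha^2$. Below, $C$ and $c$ denote positive constants that do not depend on time.

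Both the causal structure and the Weyl equation are conformally invariant, so we may use

$$\frac{ds^2}{r^2}=F\,d\tau^2+2\,d\tau\,dy-|dn+\nabla A\,d\tau|^2,\qquad F=y^2-2y^3-2(\mu+A)y .\tag{3}$$

The null vector $\partial_y$ points to the future. Every other future causal direction has $d\tau>0$ and, with a dot for $d/d\tau$,

$$\dot y\ \ge\ \tfrac12|\dot n+\nabla A|^2-\tfrac12F .\tag{4}$$

Since $F$ is bounded above, $\tau+\epsilon y$ has a timelike gradient for small $\epsilon>0$. Since $F\le Cy$, both $\tau$ and $ye^{C\tau}$ are non-decreasing on causal curves, so causal diamonds are relatively compact. The space-time is therefore globally hyperbolic.

We take the null tetrad formed by $\partial_y$, $L=\partial_\tau-\nabla A-\frac12F\partial_y$ and the usual dyad of the sphere. For a vector field $V$ we write $\mathcal T_V=\nabla_V+\frac12\operatorname{div}V$. Here angular derivatives use the spin connection of the sphere, and the volume element is $d\tau\,dy\,d\Omega$.

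The Dirac operator is $\gamma^a(e_a+\frac12\operatorname{div}e_a)$ plus a term proportional to $\eta_{ab}\,e^a\wedge de^b$. Only the connection of the sphere survives in this three-form, because $F$ drops out and $\nabla^2A$ is symmetric. The Weyl equation is thus

$$\sqrt2\,\partial_y\psi_1=\mathcal D\psi_0,\qquad \sqrt2\,\mathcal T_L\psi_0=-\mathcal D^*\psi_1 ,\tag{5}$$

where $\mathcal D=\partial_\theta+\frac12\cot\theta-\frac{i}{\sin\theta}\partial_\varphi$ and $\mathcal D^*\mathcal D=-\Delta+\frac12$. For rectilinear motion this is Eq. (7) of Ref. [4], with $\psi_0=r^2\chi_0/\sqrt M$ and $\psi_1=\sqrt{M/2}\,(\chi_1+r^2a\sin\theta\,\chi_0)$.

Let $\mathcal H$ be the Hilbert space of solutions, normed by the flux of the conserved current $|\psi_0|^2L+|\psi_1|^2\partial_y$. A compact piece of a surface $\tau+\epsilon y=\text{const}$ is spacelike and acausal, so it extends to a Cauchy surface [13]. The flux through it is therefore at most $\|\psi\|^2$. Letting $\epsilon\to0$ shows that $\psi\mapsto\psi_0(\tau)$, extended by zero to $y\le0$, is a contraction from $\mathcal H$ to $\mathfrak h=L^2(\mathbb R\times S^2,dy\,d\Omega)$.

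We denote the adjoint of this map by $J_\tau$, so that $J_\tau f$ is the outgoing mode with profile $f$ at time $\tau$. It satisfies

$$\|J_\tau f\|=\|1_{y>0}f\| .\tag{6}$$

To see this, take $f$ smooth with compact support in $y>0$. Let $\psi^\epsilon$ be the solution with data $(f,0)$ on the tilted surface, so that $\|\psi^\epsilon\|\to\|f\|$. Apply the divergence theorem to $\bar f\psi_0L$ between the tilted surface and the null one, using Eq. (5) and moving $\mathcal D^*$ onto $f$. The region has volume $O(\epsilon)$, so $|\langle\psi^\epsilon-J_\tau f,\psi\rangle|=O(\sqrt\epsilon)\|\psi\|$. Hence $\psi^\epsilon\to J_\tau f$, which proves Eq. (6).

Finally, let $f(\tau)=-\partial_y\Phi(\tau)$, with $\Phi(\tau)$ compactly supported in $y>0$. Integration by parts in Eq. (5) gives $\langle f,\mathcal T_L\psi_0\rangle=-\frac12\langle\mathcal D^*\mathcal D\Phi,\psi_0\rangle$. Therefore, in the weak sense,

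$$\frac{d}{d\tau}J_\tau f=J_\tau\mathcal R,\qquad \mathcal R=\mathcal T_Lf+\tfrac12\big(\Delta-\tfrac12\big)\Phi .\tag{7}$$

This exact identity takes the place of the second-order Weyl equations.

## 3. Event horizon

We call an event *exterior* if some future-directed causal curve from it reaches $\tau=\infty$. From any other event the singularity is unavoidable. The event horizon is the boundary of the exterior.

A graph $y=y(\tau,n)$ is null when

$$\partial_\tau y+\tfrac12|\nabla y|^2-\nabla A\cdot\nabla y+\tfrac12F=0 ,\tag{8}$$

which is the horizon equation of Refs. [4,5]. Its generators move over the sphere with velocity $X=\nabla y-\nabla A$. We define

$$p=\frac{\nabla y}{y},\quad t=|p|^2,\quad \Sigma=\frac{\nabla^2y}{y},\quad K=3y^2-y+\mu+A,\quad \kappa=y\Big(2y-\frac12-\frac t2\Big).\tag{9}$$

A prime will denote $-(\partial_\tau+\nabla_X)$, the derivative along a generator towards the past. We differentiate Eq. (8) twice and use $[\nabla_j,\nabla_k]q_i=h_{ij}q_k-h_{ik}q_j$. This gives

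$$\begin{aligned}
y'&=(\kappa-K)\,y,\qquad\qquad p'=(A-\kappa)\,p-\nabla A,\\
\Sigma'&=y\Sigma^2-(\kappa-2A)\Sigma-6y^2\,p\otimes p+(yt-\nabla A\cdot p+A)\,h .
\end{aligned}\tag{10}$$

For $\sigma>0$ let

$$y_\sigma=\big(\sigma+\tfrac12\big)^2,\quad \mu_\sigma=\big(\tfrac14-\sigma-2\sigma^2\big)y_\sigma,\quad \alpha_\sigma=\sigma^2y_\sigma,\quad \kappa_\sigma=2\sigma(1+\sigma)\,y_\sigma .\tag{11}$$

We call the history *subcritical* if, for some $\sigma>0$,

$$\sup_v\frac{dM}{dv}\le\mu_\sigma,\qquad \sup_v M|\mathbf a|<\alpha_\sigma .\tag{12}$$

No derivative of $\mu$ or $\mathbf a$ is restricted. The value $\sigma=(\sqrt3-1)/4$ gives $\mu_\sigma=0$ and $\alpha_\sigma=1/64$.

**An invariant region.** Assume Eq. (12), and solve Eq. (8) towards the past from the constant value $y_\sigma+1$ at a time $T$. We claim that

$$y>y_\sigma,\qquad t<\sigma^2,\qquad \lambda+t/\sigma<\sigma ,\tag{13}$$

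where $\lambda$ is the larger eigenvalue of $\Sigma$. These inequalities hold at time $T$. Consider the first moment, going backwards, at which one of them becomes an equality. At that moment $\alpha<\sigma^2y$ and $\kappa/y\ge2\sigma+2\sigma^2-t/2$.

If $y=y_\sigma$, the point is a minimum of $y$, so $t=0$. Then $y'=y_\sigma(\mu_\sigma+\alpha_\sigma-\mu-A)>0$, a contradiction.

If $t=\sigma^2$, the Cauchy–Schwarz inequality gives the contradiction

$$|p|'\le-\kappa\sigma+A\sigma+|\nabla A|\le y\sigma^2\Big(-2-\tfrac32\sigma+\sqrt{1+\sigma^2}\Big)<0 .$$

If $\lambda=\sigma-t/\sigma$, we transport the eigenvector parallel to itself and drop the non-positive term $-6y^2p\otimes p$. Then

$$(\lambda+t/\sigma)'\le y(\lambda^2+t)-\kappa(\sigma+t/\sigma)+(1+2\sigma)A-(1+2/\sigma)\,\nabla A\cdot p .$$

The sum of the last two terms is strictly less than

$$y\sigma^2\sqrt{(1+2\sigma)^2+(1+2/\sigma)^2t}\ \le\ y\Big[\sigma^2(1+2\sigma)+\frac{(2+\sigma)^2}{2+4\sigma}\,t\Big].$$

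When we insert the lower bound on $\kappa$, the terms without $t$ cancel. Using $t\le\sigma^2$ in the remaining terms, we find

$$\frac{(\lambda+t/\sigma)'}{y}<t\Big[-3-\frac{3\sigma}2+\frac{(2+\sigma)^2}{2+4\sigma}+\frac{t}{\sigma^2}\Big(1+\frac\sigma2\Big)\Big]\le-\frac{3\sigma(2+\sigma)}{2+4\sigma}\,t\le0 .$$

This is again a contradiction, so Eq. (13) holds.

By Eq. (10), $y'<0$ at any sufficiently large maximum of $y$. Likewise, the smaller eigenvalue of $\Sigma$ increases towards the past whenever it is sufficiently negative. So $y$ is bounded in $C^2(S^2)$ independently of $T$. The characteristics never cross, and the smooth solution exists for all $\tau\le T$.

**The red-shift dominates the expansion.** We have $\nabla^2\ln y\le\sigma h$ and $y\ge y_\sigma$. Following a geodesic for a distance $|p|/\sigma$ in the direction $-p$ gives $\ln(y/y_\sigma)\ge t/(2\sigma)$. Since $y_\sigma\ge2\sigma$, this implies $y-y_\sigma\ge t$. Hence, with $c_0=\alpha_\sigma-\sup\alpha>0$,

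$$\kappa\ge2\sigma(1+\sigma)\,y\ge\kappa_\sigma,\qquad y\sigma+A-\tfrac12\kappa\le-c_0 .\tag{14}$$

Now $\nabla X=y\Sigma+Ah$, and $\kappa$ is bounded. So there is a constant $\beta$ such that

$$\nabla X\le\beta\kappa\,h,\qquad 0<\beta<\tfrac12 .\tag{15}$$

**Continuity of the Hessian.** Regard $\Sigma$ as a $3\times3$ matrix that annihilates $n$. Take two generators a distance $d$ apart, and let $Q=\Sigma_1-\Sigma_2$. All coefficients in the last equation of (10) are uniformly Lipschitz in $n$, so

$$-\frac{dQ}{d\tau}=[\Omega,Q]+P_1Q+QP_2+O(d),\qquad P_i=y_i\Sigma_i+A_i-\tfrac12\kappa_i .$$

The antisymmetric matrix $\Omega$ comes from parallel transport, and $P_i\le-c_0$ by Eq. (14). Thus $|Q|'\le-2c_0|Q|+Cd$, while $|d'|\le Cd$. It follows that $|Q|/d^\delta$ stays uniformly bounded for some small $\delta\in(0,1)$.

**The limit $T\to\infty$.** Written for $\ln y$, Eq. (8) has a Hamiltonian whose derivative with respect to $\ln y$, at fixed $p$, is $-\kappa$. By the maximum principle, the solutions started at $T_1<T_2$ differ by $O(e^{-\kappa_\sigma(T_1-\tau)})$. They therefore converge in $C^2(S^2)$ to a solution $y_h$ defined for all $\tau$, which obeys Eqs. (14) and (15). From now on $X,K,\kappa,p,t$ refer to $y_h$.

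An event with $y\le y_h$ is exterior: one moves along $\partial_y$ to the graph and then follows a generator. For $y>y_h$, put $z=\ln(y/y_h)$. We combine Eqs. (4) and (8) with the inequality $|V|^2/(2y)\ge p\cdot V-yt/2$ for $V=\dot n+\nabla A$. Every causal curve then obeys

$$\dot z\ge\kappa\,(e^z-1)+y_h^2\,(e^z-1)^2 ,$$

so it reaches $r=0$ at finite $\tau$. We have proved the following.

**Result 1.** *For every subcritical history the event horizon is the graph $r_h=M/y_h$, where $y_h\ge y_\sigma$ is bounded in $C^{2,\delta}(S^2)$ uniformly in time. This holds in particular if $dM/dv\le0$ and $\sup M|\mathbf a|<1/64$.*

**Beyond the critical acceleration.** Now let $\mu$ and the vector $M\mathbf a$ be constant, so that $A=\alpha\cos\theta$. If $\mu+\alpha\le1/16$, the largest root of $F$ at the pole $\theta=0$ is

$$y_+=\tfrac14\Big(1+\sqrt{1-16(\mu+\alpha)}\Big).$$

The curve $\theta=0$, $y=y_+$ is a null geodesic in the exterior, which we call the polar ray. Linearizing the characteristic equations about it gives

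$$\ddot\theta-K_+\dot\theta+\alpha\,(K_+-\alpha+y_+)\,\theta=0,\qquad K_+=y_+\big(2y_+-\tfrac12\big).\tag{16}$$

The discriminant, divided by $y_+^2$, is $(2y_+-\frac12-2\alpha/y_+)^2-4\alpha/y_+$. It vanishes at $(\mu_\sigma,\alpha_\sigma)$, where $y_+=y_\sigma$. It becomes negative when $\alpha$ is raised slightly, because $y_+$ then decreases. For $\mu=0$ it equals $\frac14-16\alpha$. When it is negative, the solutions oscillate and the polar ray has conjugate points.

For $\mu=0$ the exterior meets every angle, however large $\alpha$ is. Put $Y=\epsilon(1-\cos\theta+\sin\theta)+\epsilon^2/(2\alpha)$. The curves $y=Y(\theta)$, $\dot\theta=\partial_\theta Y+\alpha\sin\theta$ exist for all later times. They satisfy Eq. (4) for small $\epsilon$, because

$$\tfrac12\epsilon^2\big[(\sin\theta+\cos\theta)^2-\cos\theta\big]+\alpha\epsilon(1-\cos\theta)+Y^2\big(\tfrac12-Y\big)\ge0 .$$

For general $\mu$, when $y_+$ exists, the curves $y=y_+$, $\dot n=-\nabla A$ serve the same purpose.

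By Eq. (4), events with large $y$ are not exterior. Also, moving through an angle $d$ at unit speed need not raise $y$ by more than $Cd$. So in these cases the horizon is the graph of a positive Lipschitz function, which is stationary and axisymmetric.

We use three standard facts [14]. The boundary of a past set is achronal. Future-inextendible causal curves whose initial points converge have an inextendible causal limit curve. An achronal causal curve is a null geodesic with no pair of interior conjugate points. Taking limits of exterior curves, we obtain such a geodesic in the horizon, starting at its pole.

If this geodesic were axial, it would have constant $y\ge y_+$ and $F=0$, so it would be the polar ray. That is impossible when the ray has conjugate points or does not exist. The geodesic is therefore not axial, and its rotations form a circle of generators leaving one point. The horizon has no tangent plane at such a vertex.

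**Result 2.** *For constant $M$ and $\mathbf a$ with $M|\mathbf a|>1/64$, the event horizon exists and has a vertex at $\theta=0$. The same is true for $\mu=\mu_\sigma$ and constant $M\mathbf a$ with $\alpha$ slightly above $\alpha_\sigma$. Hence $\alpha_\sigma$ in Eq. (12) cannot be increased for any $\sigma$.*

This also explains the zero temperature found in Ref. [6] at $M|\mathbf a|=1/16$. That value belongs to the polar ray, which is no longer a generator of the event horizon once $M|\mathbf a|>1/64$.

## 4. Hawking temperature

We return to a subcritical history and use the coordinates $(\tau,x,n)$, where $x=y_h-y$ is positive outside the hole. In Eq. (7) we must then put $f=\partial_x\Phi$ and replace $\nabla$ by $\nabla+(\nabla y_h)\partial_x$, and similarly for $\partial_\tau$. Equation (8) cancels the coefficient of $\partial_xf$ at $x=0$. What remains is, exactly,

$$\mathcal R=\mathcal T_Zf+\big(w\,\partial_x+\tfrac12\partial_xw\big)f+\tfrac12\big(\Delta-\tfrac12\big)\Phi,\qquad w=\big(\tfrac12-3y_h\big)x^2+x^3 .\tag{17}$$

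The vector field $Z$ and its red-shift rate, which follows from Eq. (10), are

$$Z=\partial_\tau+X+Kx\,\partial_x,\qquad Z\ln|x/y_h|=\kappa .\tag{18}$$

The near-horizon equation is $\mathcal T_Zf=0$. Let $U(\tau,T)$ be its unitary propagator on $\mathfrak h$.

We must show that the other terms in Eq. (17) are integrable towards the past. This is not automatic, because angular derivatives grow where the generators converge towards the past. Moreover $X$ is only $C^{1,\delta}$, so $\Delta$ cannot be applied to a transported profile. We deal with both points by smoothing at an angular scale tied to $x$.

**A smoothed flow.** Fix a small $\eta>0$ and put $\ell=\eta|x/y_h|^\beta$. Let $X^\flat$ and $K^\flat$ be the averages of $X$ and $K$ over rotations through angles up to $\eta|x|^\beta$, taken with a smooth even weight. For $Y=X$ or $K$ and any fixed $i\ge0$, the usual mollifier bounds read

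$$\begin{aligned}
(x\partial_x)^i\nabla^j(Y^\flat-Y)&=O(\ell^{1+\delta-j})\qquad(j=0,1),\\
(x\partial_x)^i\nabla^jY^\flat&=O(\ell^{1+\delta-j})\qquad(j=2,3).
\end{aligned}\tag{19}$$

The field $Z^\flat=\partial_\tau+X^\flat+K^\flat x\partial_x$ obeys $Z^\flat\ln\ell=\beta\kappa+O(\ell)$.

Call $g=\partial_x\Phi_0$ a *regular profile* if $\Phi_0$ is smooth with compact support in $x\ne0$. Regular profiles are dense in $\mathfrak h$. For $0<\varepsilon\le1$ let $g_\varepsilon=\varepsilon^{-1/2}g(x/\varepsilon,n)$. We solve

$$\mathcal T_{Z^\flat}u=0,\qquad xu\big|_{\tau=T}=\varepsilon^{1/2}\Phi_0(x/\varepsilon,n),$$

and set $\Phi=xu$ and $f=(1+x\partial_x)u$, so that $f(T)=g_\varepsilon$. The constants below may depend on $g$, but not on $T$, $\varepsilon$ or $\eta$. If $\eta\le\eta_0$ with $\eta_0$ small, then on the support of $u(\tau)$ we have

$$|x|\le C\varrho,\qquad \varrho=\varepsilon\,e^{-\kappa_\sigma(T-\tau)/2}\qquad(\tau\le T).$$

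**Weighted derivatives.** Let $u_{ij}=\ell^j\nabla^j(x\partial_x)^iu$ for $i+j\le2$. Differentiating the transport equation gives

$$\mathcal T_{Z^\flat}u_{ij}=j\beta\kappa\,u_{ij}-(\nabla X)\cdot u_{ij}+O(\ell^\delta)\sum_{k+l\le2}|u_{kl}| ,\tag{20}$$

where $\nabla X$ acts on each of the $j$ tensor indices in turn. The error term has two sources. The first consists of the coefficients $\nabla(X^\flat-X)$, $\ell\nabla^2X^\flat$, $\ell^2\nabla^3X^\flat$ and $\ell^{-1}x\partial_xX^\flat$, their $x\partial_x$ derivatives, and their analogues for $K^\flat$. These are $O(\ell^\delta)$ by Eq. (19). The second consists of the terms with $\nabla K^\flat$ or the curvature of the sphere, which carry a spare factor $\ell$.

By Eq. (15), the first two terms on the right of Eq. (20) together form a non-negative operator. So $\mathcal E=\sum\|u_{ij}\|^2$ satisfies $-d\mathcal E/d\tau\le C\varrho^{\beta\delta}\mathcal E$. It follows that $\mathcal E\le C$ for all $\tau\le T$.

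Since $\mathcal T_Z$ commutes with $x\partial_x$, we have $\mathcal T_Zf=(1+x\partial_x)(\mathcal T_Z-\mathcal T_{Z^\flat})u$. By Eq. (19), its norm is at most $C\sup\ell^\delta$, the supremum being over the support of $u$. The other terms of Eq. (17) have norm at most $C\sup(|x|/\ell^2)$, which decays because $\beta<\frac12$. With $\gamma=\min(\beta\delta,1-2\beta)$, we obtain

$$\|f(\tau)-U(\tau,T)g_\varepsilon\|\le C\eta^\delta\varepsilon^\gamma,\qquad \|\mathcal R(\tau)\|\le C\eta^{-2}\varrho^\gamma .\tag{21}$$

**The exact modes.** For small $\varrho$ the support of $f$ lies in $y>0$, and we can integrate Eq. (7). For $\tau_1\le\tau\le T$ this gives

$$\|J_{\tau_1}U(\tau_1,T)g_\varepsilon-J_\tau U(\tau,T)g_\varepsilon\|\le C\big(\eta^\delta\varepsilon^\gamma+\eta^{-2}\varrho^\gamma\big).$$

When $\varrho$ is not small the bound is trivial. The left side does not contain $\eta$, so we may choose $\eta=\eta_0e^{-\gamma\kappa_\sigma(T-\tau)/8}$, and both terms then decay exponentially. Convergence extends to all of $\mathfrak h$ by density. The limit preserves norms by Eq. (6), because $U(\tau,T)g$ concentrates at $x=0$.

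**Result 3.** *For every subcritical history, the limit $W_Tg=\lim_{\tau\to-\infty}J_\tau U(\tau,T)g$ defines an isometry from $\mathfrak h$ into $\mathcal H$. For each $g$ the convergence, as $T-\tau\to\infty$, is uniform in $T$. For regular $g$,*

$$\|W_Tg_\varepsilon-J_\tau U(\tau,T)g_\varepsilon\|\le C\,\varepsilon^\gamma e^{-c(T-\tau)}\qquad(\tau\le T).\tag{22}$$

These exact solutions thus leave the horizon along the flow (18), in which $x/y_h=1-r_h/r$ grows at the rate $\kappa/M$ per unit of $v$. We define the temperature by this rate:

$$T_h=\frac{\kappa}{2\pi M}=\frac1{4\pi r_h}\Big(\frac{4M}{r_h}-1-\frac{|\nabla r_h|^2}{r_h^2}\Big).\tag{23}$$

The next section shows how it enters the spectrum. Equation (14) bounds it from below. For constant data with $\mu=\mu_\sigma$ and $\alpha$ increasing to $\alpha_\sigma$, the polar generator has $\kappa=K_+\to\kappa_\sigma$, so the bound is approached.

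**Result 4.** *Under Eq. (12), $T_h\ge\kappa_\sigma/(2\pi M)$ everywhere on the horizon, and the constant is optimal. In particular, if $dM/dv\le0$ and $\sup M|\mathbf a|<1/64$, then*

$$T_h\ \ge\ \frac{3+2\sqrt3}{8}\cdot\frac1{8\pi M}.\tag{24}$$

Multiplying $1-r_h/r$ by a positive function, bounded above and away from zero, adds a total derivative to $\kappa$. Long-time averages of $\kappa$ along generators are therefore independent of this choice, and $\kappa_\sigma$ is their optimal lower bound as well.

For rectilinear motion, Eq. (23) is the temperature of Ref. [6] multiplied by $2M/r_h+2ar_h\cos\theta+(\partial_\theta r_h)^2/r_h^2$. The choice $r-r_h$ gives the temperature of Ref. [4] multiplied by the same factor.

## 5. Radiation spectrum

Let $b(\psi)$, for $\psi\in\mathcal H$, be the annihilation operators of the quantized field. A state defines an operator $0\le\mathcal N\le1$ through $\langle b^\dagger(\psi)b(\psi)\rangle=\langle\psi,\mathcal N\psi\rangle$. Smearing the outgoing component with a space-time function $G$ gives $b(EG)$, where $EG=\int J_\tau G(\tau)\,d\tau$. The map $E$ is bounded on $L^2$ over bounded time intervals.

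We assume only that the state is Hadamard in a neighbourhood of the section $\tau=0$ of the horizon. We use the following consequence of that condition [15]. The primed wave front set of $E^*\mathcal NE$ contains only pairs of non-zero null covectors of negative frequency. That of $E^*(1-\mathcal N)E$ contains only such pairs of positive frequency.

Since $\partial_y$ points to the future, a covector $\xi$ of negative frequency has $\xi_y\ge0$. Let $\Pi$ be the projection onto $-i\partial_y>0$, that is, onto $-i\partial_x<0$. It commutes with $U$.

**The late-time state.** Take a regular $g$, put $\varepsilon=1$, fix $\eta$, and let $f$ and $\Phi$ be as in Section 4. Choose a smooth function $\rho(\tau)\ge0$ with integral one and small support around $0$. Put $G_T=\rho f=-\partial_y(\rho\Phi)$.

As $T\to\infty$, the function $G_T$ stays bounded in $L^2$ while its support shrinks to the horizon. So it tends weakly to zero. Moreover $\rho\Phi=\rho xu$ is bounded in $H^1$. This follows from $\mathcal E\le C$, $|x|\le C\ell/\eta$, the transport equation for $u$, and the bounds on $y_h$.

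Let $\zeta$ be a smooth cutoff supported in the Hadamard region and equal to one near the horizon for $\tau\in\operatorname{supp}\rho$. By a partition of unity on the sphere we may work in a single chart. For $0<q<1$, let $P_q$ be the Fourier projection onto the cone $\xi_y\le-q|\xi|$.

The wave front condition makes the Fourier kernel of $P_q\zeta E^*\mathcal NE\zeta P_q$ rapidly decreasing. Hence $\mathcal N^{1/2}E\zeta P_q$ is compact, and it sends $G_T$ to zero in norm. On the rest of the half-space $\xi_y\le0$ we have $|\xi_y|\le q|\xi|$, so

$$\|(1-\Pi-P_q)G_T\|\le q\,\|\rho\Phi\|_{H^1}.$$

Letting $T\to\infty$ and then $q\to0$ gives $\mathcal NE\zeta(1-\Pi)G_T\to0$. The opposite cone gives $(1-\mathcal N)E\zeta\Pi G_T\to0$. Together these imply $\mathcal NEG_T-E\zeta\Pi G_T\to0$.

By Eq. (21) and Result 3, $EG_T$ differs from $W_Tg$ by $O(\eta^\delta)+o(1)$. Similarly $E\zeta\Pi G_T$ differs from $W_T\Pi g$ by $O(\eta^\delta)+o(1)$, because $U(\tau,T)\Pi g$ concentrates where $\zeta=1$. We let $\eta\to0$ and use density to get

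$$\lim_{T\to\infty}\|\mathcal NW_Tg-W_T\Pi g\|=0\qquad\text{for all }g\in\mathfrak h .\tag{25}$$

Now let $g$ be supported outside the hole, and put

$$\hat g(\nu,n)=(2\pi)^{-1/2}\int_0^\infty x^{-1/2-i\nu}\,g(x,n)\,dx .$$

The unitary Fourier transform of $x_+^{-1/2+i\nu}$ is $(2\pi)^{-1/2}\Gamma(\frac12+i\nu)(ik+0)^{-1/2-i\nu}$. On $\pm k>0$, its squared modulus is $|k|^{-1}e^{\pm\pi\nu}/(2\cosh\pi\nu)$. The projection $\Pi$ selects the lower sign.

**Result 5.** *For every subcritical history, every state that is Hadamard near one section of the horizon, and every $g\in\mathfrak h$ supported in $x>0$,*

$$\lim_{T\to\infty}\big\langle b^\dagger(W_Tg)\,b(W_Tg)\big\rangle=\int\frac{|\hat g(\nu,n)|^2}{e^{2\pi\nu}+1}\,d\nu\,d\Omega .\tag{26}$$

*For regular $g$, Eq. (22) shows that the compactly supported mode $J_Tg_\varepsilon$ has the same late-time occupation up to $O(\varepsilon^\gamma)$.*

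To interpret $\nu$, consider a solution of $\mathcal T_Zf=0$ with phase $\nu\ln(x/y_h)+S(\tau,n)$, in a spin frame parallel along $X$. Put $\omega=-\partial_vS$ and $\mathbf k=\nabla S$. Equation (18) gives $M\omega-X\cdot\mathbf k=\kappa\nu$, so the weight in Eq. (26) is

$$\frac1{\exp\big[(\omega-X\cdot\mathbf k/M)/T_h\big]+1}.\tag{27}$$

The shift $X\cdot\mathbf k$ is absent from Ref. [4], where the angular separation constant is taken to be real. A shift of this kind appears formally in Ref. [6]. We now show that no choice of temperature can absorb it.

**Uniform acceleration.** Let $M$ and $\mathbf a$ be constant, with $0<\alpha<1/64$. Then $\partial_v$ is a Killing vector and $X=X^\theta(\theta)\partial_\theta$. At a zero of $X$, stationarity gives $y'=0$ and $p'=0$. Equation (10) then gives $(A-K-y_h)\nabla A=-3y_h^2\nabla A=0$, so $X$ vanishes only at the poles.

We may therefore introduce, for $x>0$, the coordinates

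$$s=\int\frac{d\theta}{X^\theta},\qquad x_*=\ln x-\int K\,ds .$$

Each ranges over the whole real line. After multiplying profiles by $(x|X^\theta|\sin\theta)^{1/2}$, the measure becomes $ds\,dx_*\,d\varphi$ and $\mathcal T_Z=\partial_\tau+\partial_s$. By its definition, $W_T$ intertwines this flow with the Killing flow. On the modes $W_Tg$ we thus have

$$M\omega=-i\partial_s,\qquad \nu=-i\partial_{x_*},\qquad m=-i\partial_\varphi ,$$

and these three operators act on independent variables.

Take a band of latitudes $s_1<s<s_2$, which the generators cross in the time $\Delta v=M(s_2-s_1)$. In this band choose the profile

$$\sin\frac{\pi(s-s_1)}{s_2-s_1}\;e^{iM\omega s+im\varphi}\;e^{i\nu_0x_*}j(x_*),$$

where $j$ is any smooth packet, and normalize it. The mean frequency is $\omega$ and the standard deviation is $\pi/\Delta v$, whatever $\nu_0$ is. As $\nu_0$ runs over the real line, the integral (26) takes every value between 0 and 1.

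**Result 6.** *For uniform acceleration with $0<M|\mathbf a|<1/64$, every band of latitudes carries exterior modes with any half-integer $m$, any mean Killing frequency $\omega$, frequency spread $\pi/\Delta v$, and any prescribed late-time occupation in $(0,1)$. The spread tends to zero as the band approaches a pole. Hence the occupation is not a function of $\omega$ and $m$, and the radiation is not thermal at any temperature.*

An angle-dependent temperature does not restore a law in $\omega$ alone. Equation (10) gives $|p|\le\alpha/(\kappa_\sigma-\alpha)$, so $X=O(\alpha)$, and for small $\alpha$ even a narrow band has a small frequency spread. There is no conflict with the Schwarzschild limit. By Eq. (27), a finite departure from the thermal value requires a polar wave number of order $1/\alpha$.

## 6. Conclusions

Equation (12) gives the optimal bounds on mass rate and acceleration under which every Kinnersley black hole has a horizon without caustics. Within these bounds, Eq. (22) controls the near-horizon approximation, Eqs. (23) and (24) give the temperature and its optimal lower bound, and Eq. (26) gives the neutrino spectrum. No energy condition was used. For constant mass and non-zero acceleration the source violates the null energy condition, so Result 2 is consistent with the regularity theorems for stationary horizons [16].

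Several of the ideas used here have a long history. The Fermi factor comes from the analytic continuation of Damour, Ruffini and Sannan, which Zhao and co-workers carried over to non-stationary holes [3]. Wu and Cai [4] eliminated one spinor component by means of the first-order equations, and Eq. (7) is an exact form of that step. Fredenhagen and Haag [8] introduced the strategy of propagating a late mode backwards until only the short-distance form of the state matters. The definition of temperature by a peeling rate follows Ref. [17], and a conformal rescaling by the mass was used for Vaidya holes in Ref. [11]. Inequality (15) is a gap condition of the type familiar from normally hyperbolic manifolds [18], and Section 4 is an instance of Cook's method [19]. The main new step is the invariant region (13), which yields this gap for all histories up to the exact threshold. The same gap then controls both the regularity of the horizon and the angular terms of the Weyl equation.

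Some questions remain open. We have not proved asymptotic completeness or computed greybody factors, so Eq. (26) describes the modes that leave the horizon and not the flux at infinity. We have not treated equality in the second condition of Eq. (12), back-reaction, or the radiation of a horizon with a vertex.
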